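\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRt}{\mathbb{R}^{n+1}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Global approximation for parabolic equations]{A short proof of the global approximation theorem for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
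We give a short proof of the theorem of Enciso, Garc\'ia-Ferrero and Peralta-Salas on the approximation, in a H\"older norm on a closed set $\Om\subset\RRt$, of local solutions of a parabolic equation by global ones. It consists of one duality lemma and one induction. The theorem is false as originally stated when $\Om$ is unbounded, even for the heat equation. We prove it under two conditions at infinity that are implicit in the original argument and automatic for compact sets, and we show by examples that neither can be dropped. We also give a short proof of the companion theorem on approximation by solutions of the heat equation with compactly supported initial data.
\end{abstract}
\maketitle

\section{Introduction}

Runge's theorem was carried over to elliptic equations by Lax~\cite{Lax}, Malgrange~\cite{Malgrange} and Browder~\cite{Browder}, whose method combines the Hahn--Banach theorem with unique continuation for the adjoint equation. Jones~\cite{Jones} and Diaz~\cite{Diaz} treated the heat equation, where the obstructions to approximation are the holes in the time slices of the set. Later work covers other operators with constant coefficients~\cite{Kalmes,CK} and parabolic systems~\cite{SV}. The parabolic results just quoted give convergence on compact sets or in bounded domains.

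Enciso, Garc\'ia-Ferrero and Peralta-Salas~\cite{EGP} considered approximation that is uniform on a closed, possibly unbounded set, for operators
\[
Lu:=-\pd_tu+\sum_{i,j=1}^n a_{ij}(x,t)\,\pd_{x_i}\pd_{x_j}u+\sum_{i=1}^n b_i(x,t)\,\pd_{x_i}u+c(x,t)\,u
\]
on $\RRt$, $n\geq2$. Our goal is to simplify the proof of their theorem and to correct its statement. All references to~\cite{EGP} are to the arXiv version.

We keep their standing assumptions. The matrix $(a_{ij})$ is uniformly positive definite, and the coefficients of $L$ and of its formal adjoint $L^*$ belong to the usual parabolic H\"older space $C^{r,r/2}(\RRt)$ for some non-integer $r>2$. We write $\|\cdot\|_{r+2,E}$ for the $C^{r+2,r/2+1}$ norm, with all suprema taken over points or pairs of points of~$E$. A solution on a closed set is a solution in some neighborhood of it.

\subsection*{Approximation on closed sets}

For $E\subset\RRt$, let $E^\cc$ be its complement and let $E(t):=\{x:(x,t)\in E\}$. We say that a point $(y,s)$ \emph{escapes from} a closed set $E$ if $y$ lies in an unbounded connected component of $E^\cc(s)$. The hypothesis of \cite[Theorem~1.1]{EGP} is that no slice $\Om^\cc(t)$ has a bounded component, that is:
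\begin{itemize}
\item[(H)] Every point outside $\Om$ escapes from $\Om$.
\end{itemize}
For unbounded sets, two conditions at infinity are also needed. In the second one, $K\geq0$ is the fundamental solution of~$L$.
\begin{itemize}
\item[(A)] For each compact $Q\subset\RRt$ there is a compact $Q'\supset Q$ such that every point outside $\Om\cup Q'$ escapes from $\Om\cup Q$.
\item[(B)] Either $t$ is bounded from above on $\Om$, or for every $s\in\RR$
\[
\sup_{x\in\RR^n,\ t>s}\ \int_{\RR^n}K(x,t;y,s)\,dy<\infty\,.
\]
\end{itemize}
Both conditions follow from (H) when $\Om$ is compact. More generally, (H) implies (A) if $\Om\cap\{|t|\leq T\}$ is compact for all $T$, as one sees by taking for $Q'$ a large cylinder. By the maximum principle, (B) holds for every $\Om$ if $c\leq0$.

\begin{theorem}\label{T1}
Let $\Om\subset\RRt$ be a closed set satisfying {\rm(H)}, {\rm(A)} and {\rm(B)}, and let $Lv=0$ on $\Om$. For each $\de>0$ there is a solution of $Lu=0$ on $\RRt$ with
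\[
\|u-v\|_{r+2,\Om}<\de\,.
\]
\end{theorem}

The operators, the norm and the conclusion are those of \cite[Theorem~1.1]{EGP}, but that theorem is stated under (H) alone. In that form it cannot be proved:

\begin{proposition}\label{P}
The conclusion of Theorem~\ref{T1} can fail, even in the supremum norm, in each of the following situations:
\begin{enumerate}
\item $L=-\pd_t+\De$, and {\rm(H)} and {\rm(B)} hold.
\item $L=-\pd_t+\De+\tanh t$, and {\rm(H)} and {\rm(A)} hold.
\end{enumerate}
\end{proposition}

The argument in~\cite{EGP} uses both conditions. The sets $W_m$ in its Section~4 join each pole to infinity while avoiding $\Om$ and a large cylinder, which requires a condition like~(A). Its Gaussian bound~(2.3) is stated with a constant independent of $t-s$. Such a bound implies~(B), but for a general operator it holds only on bounded time intervals. Thus Theorem~\ref{T1} covers the cases to which that argument applies. We do not claim that the hypotheses are necessary for each individual set. Proposition~\ref{P} has no bearing on the applications in~\cite{EGP}, which invoke only approximation on compact sets.

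The original proof writes the local solution as a potential, replaces the potential by sums of point sources, and sweeps each pole to infinity by an infinite iteration. This gives the compact case, from which a Mittag-Leffler series and a second round of sweeping give the general one. Here we cut off $v$ and keep the resulting error $L(\chi v)$ as a function. At each step we move the part of the error that lies in a compact set out of that set. No discretization is needed, the compact case is not proved separately, and only one limit is taken.

The ingredients have clear precedents. The duality argument is that of Lax, Malgrange and Browder, and it appears for point sources in \cite[Lemma~3.2]{EGP}. Condition~(A) is a slicewise form of the condition in Arakelyan's theorem on entire functions~\cite{Arakelyan}, which is also familiar in harmonic approximation~\cite{Gardiner}. The induction is modeled on the proof of Arakelyan's theorem by Rosay and Rudin~\cite{RR}.

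\subsection*{Approximation with decay}

The second approximation theorem of~\cite{EGP} needs no correction. It is proved there by sweeping poles and expanding in spherical harmonics and Bessel functions. We obtain it from a single application of the Hahn--Banach theorem, independently of Theorem~\ref{T1}.

\begin{theorem}[{\cite[Theorem~1.2]{EGP}}]\label{T2}
Let $\Om\subset\RR^n\times(0,\infty)$ be compact, with $\Om^\cc(t)$ connected for every $t$, and let $\pd_tv=\De v$ on $\Om$. For each integer $l\geq0$ and each $\de>0$ there is $u_0\in C_c^\infty(\RR^n)$ with $\|e^{t\De}u_0-v\|_{C^l(\Om)}<\de$.
\end{theorem}

Section~\ref{S.facts} lists the classical results that we use. The lemma on moving sources is proved in Section~\ref{S.lemma}, and Theorem~\ref{T1} follows in Section~\ref{S.T1}. Sections~\ref{S.T2} and~\ref{S.P} contain the proofs of Theorem~\ref{T2} and Proposition~\ref{P}.

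\section{Classical facts about parabolic equations}\label{S.facts}

We need three standard tools. Throughout, $B_R$ is the open ball of radius $R$ about the origin of~$\RR^n$.

The first tool is the fundamental solution $K(x,t;y,s)$; see \cite[Chapters~1--3]{Friedman} or \cite[Chapter~IV]{LSU}. It vanishes for $t\leq s$. Off the diagonal it is continuous and solves the adjoint equation in the variables $(y,s)$. For each $T>0$,
\begin{equation}\label{Gauss}
0\leq K(x,t;y,s)\leq C_T\,(t-s)^{-n/2}\,e^{-|x-y|^2/(C_T(t-s))}\qquad\text{if }0<t-s\leq T\,.
\end{equation}
If $\vp\in C^{r,r/2}(\RRt)$ has compact support, its potential
\[
G\vp(x,t):=-\int_{\RRt}K(x,t;y,s)\,\vp(y,s)\,dy\,ds
\]
is locally of class $C^{r+2,r/2+1}$ and satisfies $LG\vp=\vp$. If moreover $\vp=0$ for $t\geq t_1$, then
\begin{equation}\label{evolve}
G\vp(x,t)=\int_{\RR^n}K(x,t;y,t_1)\,G\vp(y,t_1)\,dy\qquad\text{for }t>t_1\,.
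\end{equation}

The second tool is the interior Schauder estimate \cite[Chapter~IV, \S10]{LSU}. Classical solutions of $Lw=0$ or $L^*w=0$ are locally of class $C^{r+2,r/2+1}$. If $w$ is such a solution in the open $\rho$-neighborhood $E_\rho$ of a set $E$, then
\begin{equation}\label{Schauder}
\|w\|_{r+2,E}\leq C\sup_{E_\rho}|w|\,,
\end{equation}
with $C$ depending only on $L$, $r$ and $\rho$. This is the usual estimate on balls of radius $\rho$ centered at points of~$E$. The constant is uniform because the coefficients have finite global norms, and the H\"older quotients at distant pairs of points are controlled by the suprema of the derivatives.

The third tool, which is also the one used in~\cite{EGP}, is unique continuation. It holds for $C^1$ leading coefficients and bounded lower order ones, and so under our assumptions.

\begin{theorem}[Saut and Scheurer~\cite{SS}; see also~\cite{EF}]\label{UCP}
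Let $D\subset\RR^n$ be a connected open set, $\om\subset D$ a nonempty open set, and $I$ an open interval. A classical solution of $L^*F=0$ in $D\times I$ that vanishes in $\om\times I$ vanishes in $D\times I$.
\end{theorem}

\section{A lemma on moving sources}\label{S.lemma}

The next lemma says that a source can be moved out of any compact set with almost no change in its potential on~$E$.

\begin{lemma}\label{L.move}
Let $E$ be a closed set satisfying {\rm(B)}. Let $\vp\in C^{r,r/2}(\RRt)$ have compact support, and suppose that every point of $\supp\vp$ escapes from~$E$. For each compact set $Q$ and each $\ep>0$ there is $\psi\in C_c^\infty((E\cup Q)^\cc)$ with
\[
\|G(\vp-\psi)\|_{r+2,E}<\ep\,.
\]
\end{lemma}

\begin{proof}
Fix $R$ with $Q\subset B_R\times\RR$. If $(y,s)\in\supp\vp$, a path in $E^\cc(s)$ joins $y$ to a point outside $\overline{B_R}$. Thickening this path gives a bounded open cylinder $V=D\times(t_0,t_1)$ containing $(y,s)$ such that $D$ is connected, $\overline V\cap E=\emptyset$, and $\om:=D\setminus\overline{B_R}$ is nonempty. By a finite smooth partition of unity, we may assume that $\supp\vp$ lies in one such cylinder. Put
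\[
W:=\om\times(t_0,t_1)\subset(E\cup Q)^\cc\,,\qquad X:=V^\cc\cap\{t\leq t_1\}\,.
\]
By~\eqref{Gauss}, the potentials of sources supported in $V$ belong to $C_0(X)$, the space of continuous functions on $X$ that vanish at infinity.

We claim that $G\vp$ lies in the closure of $\{G\psi:\psi\in C_c^\infty(W)\}$ in $C_0(X)$. Let $\mu$ be a finite signed measure on $X$ that annihilates this subspace, and set
\[
F(y,s):=\int_XK(x,t;y,s)\,d\mu(x,t)\,,\qquad(y,s)\in V\,.
\]
By \eqref{Gauss} and~\eqref{Schauder}, the functions $K(x,t;\cdot,\cdot)$ with $(x,t)\in X$ are uniformly bounded in $C^{r+2,r/2+1}$ on compact subsets of~$V$. We can therefore differentiate under the integral, and $L^*F=0$ in~$V$. Fubini's theorem gives $\int F\psi=-\int G\psi\,d\mu=0$ for all $\psi\in C_c^\infty(W)$, so $F=0$ in~$W$. By Theorem~\ref{UCP}, $F=0$ in $V$. Hence $\int G\vp\,d\mu=-\int F\vp=0$, and the Hahn--Banach theorem proves the claim.

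Given $\eta>0$, choose $\psi\in C_c^\infty(W)$ such that $w:=G(\vp-\psi)$ satisfies $|w|\leq\eta$ on~$X$. Let $\rho:=\min\{1,\dist(E,V)\}>0$, so that $Lw=0$ in $E_\rho$. The points of $E_\rho$ with $t\leq t_1$ belong to~$X$. Since $X$ also contains $\RR^n\times\{t_1\}$, formula~\eqref{evolve} gives $|w|\leq M\eta$ at the other points of $E_\rho$, where
\[
M:=\sup_{(x,t)\in E_\rho,\ t>t_1}\ \int_{\RR^n}K(x,t;y,t_1)\,dy
\]
is finite by (B) and~\eqref{Gauss} (we put $M:=0$ if there are no such points). Now \eqref{Schauder} yields $\|w\|_{r+2,E}\leq C(1+M)\eta$. As $C$ and $M$ do not depend on~$\eta$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S.T1}

Choose compact sets $\emptyset=Q_0=Q_1\subset Q_2\subset\cdots$, whose interiors cover $\RRt$, such that
\begin{equation}\label{escape}
\text{every point outside }\Om\cup Q_{m+1}\text{ escapes from }\Om\cup Q_m\,.
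\end{equation}
For $m=0,1$ this holds by~(H), and for $m\geq2$ we obtain $Q_{m+1}$ from~(A). Each set $\Om\cup Q_m$ satisfies~(B).

Let $\chi$ be a smooth function that equals $1$ near $\Om$ and is supported in the open set where $Lv=0$. Starting from $u_0:=\chi v$, we construct functions $u_m$ on $\RRt$, locally of class $C^{r+2,r/2+1}$, such that
\begin{gather}
Lu_m=0\quad\text{in a neighborhood of }\Om\cup Q_{m+1}\,,\label{ind1}\\
\|u_{m+1}-u_m\|_{r+2,\Om\cup Q_m}<2^{-m-1}\de\,.\label{ind2}
\end{gather}

The function $u_0$ satisfies~\eqref{ind1}. Given $u_m$, take $\theta\in C_c^\infty(\RRt)$ equal to $1$ near $Q_{m+2}$, and put $\vp:=\theta\,Lu_m$. By \eqref{ind1} and~\eqref{escape}, every point of $\supp\vp$ escapes from $\Om\cup Q_m$. Lemma~\ref{L.move} provides $\psi\in C_c^\infty((\Om\cup Q_{m+2})^\cc)$ such that
\[
u_{m+1}:=u_m-G(\vp-\psi)
\]
satisfies~\eqref{ind2}. Moreover,
\[
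Lu_{m+1}=(1-\theta)\,Lu_m+\psi
\]
vanishes near $\Om\cup Q_{m+2}$, which completes the induction.

By~\eqref{ind2}, the functions $u_m$ converge in $C^{r+2,r/2+1}$ on compact sets to a function~$u$. By~\eqref{ind1}, $Lu=0$ on $\RRt$. Since $u_0=v$ near $\Om$, summing~\eqref{ind2} gives $\|u-v\|_{r+2,\Om}<\de$. \qed

\begin{remark}
The theorem also gives information when the extra conditions fail. Without~(B), apply it to the operator $L-\lambda$ and the function $e^{-\lambda t}v$, where $\lambda:=\sup c$. This shows that (H) and (A) suffice for a global solution of $Lu=0$ with
\[
\|e^{-\lambda t}(u-v)\|_{r+2,\Om}<\de\,.
\]
Under (H) alone, $v$ can be approximated on every compact subset of $\Om$, because the sets $\Om\cap(\overline{B_R}\times[-R,R])$ inherit~(H).
\end{remark}

\section{Proof of Theorem~\ref{T2}}\label{S.T2}

We begin with a uniqueness lemma, which will be used again in Section~\ref{S.P}. Its proof is a Fourier argument of the kind used for Rellich-type theorems, as in~\cite{BFHT}. It replaces the much deeper backward uniqueness theorem of~\cite{ESS}, which could also be used to prove Theorem~\ref{T2}. We write $x=(x_1,x')$.

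\begin{lemma}\label{L.unique}
Let $U$ solve $\pd_tU=\pm\De U$ in $\{x_1<0\}\times\RR$. If $|U|\leq Ce^{-2\ep(|x|+|t|)}$ for some $\ep>0$, then $U=0$.
\end{lemma}

\begin{proof}
Let $\widehat U(x_1,\xi,\tau)$ be the Fourier transform of $U$ in $(x',t)$. As $2|x|\geq|x_1|+|x'|$, it is real analytic in $(\xi,\tau)$ and bounded by a multiple of $e^{-\ep|x_1|}$. By interior estimates the derivatives of $U$ also decay exponentially, so
\[
\pd_{x_1}^2\widehat U=(|\xi|^2\pm i\tau)\,\widehat U\,.
\]
For $(\xi,\tau)$ near the origin, the characteristic roots of this ODE have modulus less than $\ep$, so no nonzero solution is $O(e^{-\ep|x_1|})$ as $x_1\to-\infty$. Thus $\widehat U$ vanishes for small $(\xi,\tau)$, and then for all $(\xi,\tau)$ by analyticity.
\end{proof}

Let us prove the theorem. Consider a functional
\[
\mu(f):=\sum_{|\alpha|\leq l}\int_\Om D_{x,t}^\alpha f\,d\mu_\alpha\,,
\]
where the $\mu_\alpha$ are finite signed measures, and suppose that $\mu(e^{t\De}u_0)=0$ for all $u_0\in C_c^\infty(\RR^n)$. By the Hahn--Banach theorem, it suffices to show that $\mu(v)=0$.

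Let $H(x,t)$ be the heat kernel, extended by zero to $t\leq0$, and put
\[
F(y,s):=\mu\big(H(\cdot-y,\cdot-s)\big)\,,\qquad(y,s)\in\Om^\cc\,.
\]
This function solves $\pd_sF=-\De F$, so it is real analytic in~$y$. Take $R$ and $T$ with $\Om\subset B_R\times(0,T)$. Clearly $F=0$ for $s\geq T$. The hypothesis on $\mu$ says that $\int F(y,0)\,u_0(y)\,dy=0$ for all $u_0$, so $F(\cdot,0)=0$. For $s<0$, the semigroup property gives
\[
F(y,s)=\int_{\RR^n}F(z,0)\,H(z-y,-s)\,dz=0\,.
\]
Finally, the Gaussian decay of the derivatives of $H$ gives $|F(y,s)|\leq Ce^{-|y|}$ for $|y|\geq R+1$ and $0\leq s\leq T$. After a translation, Lemma~\ref{L.unique} shows that $F=0$ for $y_1<-R-1$. Since each $\Om^\cc(s)$ is connected, $F=0$ on $\Om^\cc$.

Now let $\chi\in C_c^\infty(\RRt)$ equal $1$ near $\Om$ and be supported in the open set where $v$ solves the equation. Then $\vp:=(\pd_t-\De)(\chi v)$ belongs to $C_c^\infty(\Om^\cc)$, and $\chi v=H*\vp$. Therefore $\mu(v)=\mu(H*\vp)=\int F\vp=0$. \qed

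\section{Proof of Proposition~\ref{P}}\label{S.P}

In both examples $\Om$ is the union of a closed set $\Om_0$, near which $v=0$, and some isolated points. We write $e_1:=(1,0,\dots,0)$.

\subsection*{Condition (A) cannot be dropped}

We adapt the classical examples from complex and harmonic approximation, in which adding a ball creates arbitrarily long holes (see~\cite{Gardiner}). For real $\rho\neq0$, let
\[
\Sigma_\rho:=\{x\in\RR^n:|x|^2=2\rho x_1\}
\]
be the sphere with center $\rho e_1$ through the origin. These spheres meet one another, and the hyperplane $\{x_1=0\}$, only at the origin. The set
\[
S:=\Big(\{x_1=0\}\cup\bigcup_{j=1}^\infty\Sigma_j\Big)\setminus B_1
\]
is closed. Each point of $\RR^n\setminus S$ lies either in $B_1$ or on a sphere $\Sigma_\rho$ that misses $S$ and meets~$B_1$. Hence $\RR^n\setminus S$ is connected, and it is clearly unbounded. Put
\[
\Om_0:=(S\times[0,1])\cup(\RR^n\times\{0\})\,,\qquad q_j:=((2j-1)e_1,1)\,,
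\]
and $\Om:=\Om_0\cup\{q_1,q_2,\dots\}$. This closed set satisfies~(B). It also satisfies (H), because removing a closed discrete set does not disconnect a domain when $n\geq2$. The points $q_j$ lie outside $\Om_0$ and tend to infinity, so we obtain a solution of the heat equation on $\Om$ by setting $v:=0$ near $\Om_0$ and $v:=j$ near~$q_j$.

Suppose that $u$ is a global solution and that $u-v$ is bounded on $\Om$. By continuity, $|u|$ is then bounded by some $M$ on $\Om_0\cup(\overline{B_1}\times[0,1])$. This set contains the parabolic boundary of each cylinder $\{|x-je_1|<j\}\times(0,1]$, and that cylinder contains $q_j$. The maximum principle gives $|u(q_j)|\leq M$ for all~$j$. As $v(q_j)=j$, this contradicts the boundedness of $u-v$.

\subsection*{Condition (B) cannot be dropped}

Let $L:=-\pd_t+\De+\tanh t$. A function $u$ solves $Lu=0$ exactly when $U:=u/\cosh t$ solves the heat equation. Put
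\[
P:=\{x_1>0,\ |x'|<1\}\,,\qquad\Om_0:=(P\times(0,1))^\cc\,,\qquad q:=(e_1,\tfrac12)\,,
\]
and $\Om:=\Om_0\cup\{q\}$. Each nonempty slice of $\Om^\cc$ is $P$ or $P\setminus\{e_1\}$, so (H) holds. For~(A), take $Q':=[-R,R]^{n+1}\supset Q$ with $R>1$. A point outside $\Om\cup Q'$ has $x_1>R$ and escapes in the direction~$e_1$. Let $v:=0$ near $\Om_0$ and $v:=\cosh t$ near~$q$.

Suppose that $Lu=0$ on $\RRt$ and $|u-v|<1$ on $\Om$. Then $U(q)\neq0$, and
\begin{equation}\label{decay}
|U|\leq\frac1{\cosh t}\leq\min\{1,2e^{-|t|}\}\qquad\text{on }\Om_0\,.
\end{equation}
For $s<t\leq0$, the maximum principle for bounded solutions gives $|U(x,t)|\leq2e^{-|s|}$. Letting $s\to-\infty$, we find that $U=0$ for $t\leq0$.

If $\nu$ is a unit vector with $\nu_1\leq0$, the half-space $\{x\cdot\nu\geq1\}$ misses~$P$. There $|U|\leq1$ at all times and $U=0$ at $t=0$. Comparison with the solution $e^{t+1-x\cdot\nu}$ of the heat equation gives $|U|\leq e^{t+1-x\cdot\nu}$ in this half-space for $t\geq0$. Taking $\nu=x/|x|$ if $|x|\geq1$, and using~\eqref{decay} otherwise, we obtain $|U|\leq e^{t+1-|x|}$ whenever $x_1\leq0$ and $t\geq0$. In that region \eqref{decay} then yields
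\[
|U|\leq\big(e^{t+1-|x|}\big)^{1/3}\big(2e^{-t}\big)^{2/3}=Ce^{-(|x|+t)/3}\,.
\]
By Lemma~\ref{L.unique}, $U=0$ for $x_1<0$. Since $U$ is real analytic in $x$, it vanishes identically, which contradicts $U(q)\neq0$. \qed

\end{document}
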